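# Sharp Constants for Quantum Spectrum and Entropy Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The numbers of copies needed to estimate the spectrum and the von Neumann entropy of a $d$-dimensional quantum state are known up to constant factors. Both are determined here up to a factor $1+o(1)$ whenever the error tends to zero and $o(d^2)$ copies suffice. For the entropy, every fixed error is covered as well. The constants are expressed through extremal conformal radii of domains from free probability.

## 1 Introduction

Let $\rho$ be an unknown state on $\mathbb C^d$ with eigenvalues $\alpha_1\ge\dots\ge\alpha_d$. Two basic tasks of quantum statistics are to estimate, from a joint measurement of $n$ copies, the spectrum $\alpha$ in total variation and the von Neumann entropy
$$S(\rho)=\sum_i\eta(\alpha_i),\qquad \eta(x):=-x\log x .$$
The orders of their copy complexities were found by Wang (2026), Bakshi et al. (2026) and Chen et al. (2026). In the range $n=O(d^2)$, error $\varepsilon$ requires
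$$n=\Theta\Big(\frac{d^2}{\varepsilon^4\log^4d}\Big)\qquad\text{and}\qquad n=\Theta\Big(\frac{d^2}{\varepsilon^2\log^4d}\Big)$$
copies respectively. These results determine the error of an optimal procedure only up to unspecified factors, and they do not show that the rescaled error has a limit.

This paper proves that the limits exist and identifies them. The precision attainable for the eigenvalues of order $1/d$ turns out to depend on a much smaller group of eigenvalues of order $n^{-1/2}$. The dependence is through the conformal radius of a planar domain. The optimal estimator constructed here learns this domain from the data, and the lower bound shows that no measurement resolves more than the domain allows.

### 1.1 Model and notation

Let $\varepsilon_S(n,d)$ be the infimum of all $\varepsilon$ for which some measurement of $\rho^{\otimes n}$ returns a number $\hat S$ with $|\hat S-S(\rho)|\le\varepsilon$, with probability at least $2/3$ for every $\rho$. Define $\varepsilon_{\rm sp}(n,d)$ likewise, where the output is a sorted probability vector $\hat\alpha$ and the error is $\frac12\|\hat\alpha-\alpha\|_1$. The least numbers of copies achieving error $\varepsilon$ are $n_S(d,\varepsilon)$ and $n_{\rm sp}(d,\varepsilon)$. Logarithms are natural, and $a\sim b$ means $a/b\to1$ as $d\to\infty$.

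Let $\mathcal M$ be the set of measures on $[0,\infty)$ of mass at most one. It is compact and metrizable in the vague topology, which is generated by the continuous functions vanishing at infinity. A function *has frequencies in* $I\subset\mathbb R$ if its Fourier transform is supported in $I$. Divided differences are written $g[x_1,\dots,x_j]$, and $\mathbb D$ is the open unit disc. Constants $c,C>0$ may depend on objects fixed during a proof, but not on $d$ or $\rho$.

### 1.2 The subordination domain and its conformal radius

**1.1 Definition (Domain and radius).** For $m\in\mathcal M$ set
$$K_m(z):=\int\frac{dm(x)}{|z-x|^2}\in[0,\infty],\qquad \Omega_m:=\{z\in\mathbb C: K_m(z)>1\}.$$
Let $R(m)$ be the supremum of $|h'(0)|$ over holomorphic $h:\mathbb D\to\Omega_m$ with $h(0)=0$, and let $R(m)=0$ if $0\notin\Omega_m$. Define
$$\kappa(m):=\frac{4}{\pi\sqrt{R(m)}},\qquad R_S:=\sup_{m\in\mathcal M}R(m),\qquad R_{\rm sp}:=\sup_{m\in\mathcal M}m(\{0\})\,R(m).$$

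The set $\Omega_m$ is open, because $K_m$ is lower semicontinuous. With each $z$ it contains the segment from $z$ to $\bar z$, so its components are simply connected. Thus $R(m)$ is the conformal radius at $0$ of the component containing $0$. For a probability measure $m$, the region $\{K_m<1\}$ of the upper half plane is the subordination domain of Biane (1997) for free convolution with the semicircle law.

**1.2 Lemma (Size of the extremal radii).** It holds that $1<R_{\rm sp}\le R_S\le 4/\pi$. In particular, $\kappa(m)>1$ for all $m$.

The role of these objects may be described informally as follows. Put $N\approx\sqrt n$, $x_i=N\alpha_i$ and $m=\sum_i\alpha_i\delta_{x_i}$. A statistic $\sum_iP(x_i)$ can be estimated with an error of roughly $\max_{\partial\Omega_m}|P'|$, and it remains useful until this error reaches about $N$. In the variable $\sqrt x$, the domain is conformally equivalent to a strip of half-width $1/\kappa(m)$, by a map with derivative one at the origin. The frequencies visible near the origin are therefore those below $\kappa(m)\log N$.

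### 1.3 Overview of the literature

#### 1.3.1 Quantum spectrum and entropy estimation

The estimator of Keyl and Werner (2001) learns the spectrum from $O(d^2/\varepsilon^2)$ copies (O'Donnell and Wright, 2016). Its plug-in version for the entropy was analyzed by Acharya et al. (2020). Pelecanos et al. (2026) showed that $o(d^2)$ copies suffice for the spectrum, and Fanizza et al. (2026) showed that $d^{2-o(1)}$ are necessary.

The lower bounds of optimal order are due to Wang (2026), who uses Haar-rotated spectra with matching moments. The matching upper bounds of Bakshi et al. (2026) and Chen et al. (2026) use unbiased estimators of $\operatorname{tr}P(\rho)$ and the quantum Hoeffding decomposition of Guţă and Butucea (2010). The same estimators are used below, with polynomials of degree about $\sqrt d$ as in Chen et al. (2026). Lemma 3.1 is a Poissonized form of that decomposition, written in the space of Bargmann (1961). The counting in Lemma 3.2 parallels that of Chen et al. (2026).

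#### 1.3.2 Classical functional estimation

Polynomial approximation and moment matching give the minimax rate for the Shannon entropy (Jiao et al., 2015; Wu and Yang, 2016). Cai and Low (2011) expressed the sharp risk for the $\ell_1$ norm of a bounded normal mean through Bernstein's constant. The duality between two-point lower bounds and linear estimators, used in Lemma 5.1, is developed in general by Polyanskiy and Wu (2019).

#### 1.3.3 Inference on subordination domains

For sample covariance matrices, Deitmar (2025) estimates population linear spectral statistics by Cauchy integrals along curves that are selected from the data and lie in the Marchenko–Pastur subordination domain. Section 4 uses this technique, with Biane's domain in place of the Marchenko–Pastur domain.

### 1.4 Organization of the paper

Section 2 states the results. Section 3 represents second moments of measurements by Gaussian matrices. Section 4 treats linear spectral statistics, and Section 5 derives the upper bounds. Section 6 proves the lower bounds. The proofs of Lemmas 1.2, 4.2, 5.1 and 6.4 and of Corollary 2.5 are given in the appendix.

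## 2 Main results

**2.1 Assumption (Asymptotic regime).** The number of copies $n=n(d)$ satisfies, as $d\to\infty$,

- (A1) $n=o(d^2)$,
- (A2) $A_d:=\dfrac{\sqrt n\,\log^2d}{d}\to A\in(0,\infty]$.

The case $A<\infty$ is the window $n\asymp d^2/\log^4d$, in which the errors are of constant order. The case $A=\infty$ is the range between this window and $n\asymp d^2$.

### 2.1 Estimation of the spectrum

**2.2 Theorem (Sharp error for the spectrum).** Under Assumption 2.1 with $A=\infty$,
$$\varepsilon_{\rm sp}(n,d)\sim\frac{\pi^2}{8}\sqrt{\frac{R_{\rm sp}}{A_d}} .$$

### 2.2 Estimation of the entropy

**2.3 Definition (Limiting modulus).** For $b\in[0,\infty]$ let
$$W(b):=\tfrac12\sup\int\eta(s^2)\,d(H_1-H_0)(s).$$
The supremum is over probability measures $H_0,H_1$ on $[0,\infty)$ with finite third moments such that $\int s^2dH_i\le b$ and $\int\cos(ts)\,d(H_1-H_0)(s)=0$ for $0\le t\le1$. Put $W_\kappa(b):=\kappa^{-2}W(\kappa^2b)$, $W_\infty:=0$ and
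$$\Lambda(A):=\sup_{m\in\mathcal M}W_{\kappa(m)}\big(A\,m(\{0\})\big).$$
If $A=\infty$, the product $A\,m(\{0\})$ is read as $\infty$ for every $m$. Finally, define the Bernstein-type constant
$$\beta:=\inf_F\,\sup_{s\in\mathbb R}|\eta(s^2)-F(s)|,$$
where $F$ ranges over the entire functions of exponential type at most one.

**2.4 Theorem (Sharp error for the entropy).** Under Assumption 2.1,
$$A_d\,\varepsilon_S(n,d)\to\Lambda(A).$$
Moreover, $\Lambda(\infty)=\frac{\pi^2}{16}\beta R_S$.

### 2.3 Copy complexities

**2.5 Corollary (Sharp copy complexities).** Let $d\to\infty$.

a) If $\varepsilon\to0$ and $\varepsilon\log d\to\infty$, then
$$n_{\rm sp}(d,\varepsilon)\sim\frac{\pi^8R_{\rm sp}^2}{4096}\cdot\frac{d^2}{\varepsilon^4\log^4d}.$$

b) If $\varepsilon\to0$ and $\varepsilon\log^2 d\to\infty$, then
$$n_S(d,\varepsilon)\sim\frac{\pi^4\beta^2R_S^2}{256}\cdot\frac{d^2}{\varepsilon^2\log^4d}.$$

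c) For every fixed $\varepsilon>0$, the equation $\Lambda(A)=\varepsilon A$ has a unique solution $A(\varepsilon)\in(0,\infty)$, and
$$n_S(d,\varepsilon)\sim A(\varepsilon)^2\,\frac{d^2}{\log^4d}.$$

**2.6 Remark (Discussion of the results).** The upper bounds hold with probability $1-o(1)$, while the lower bounds exclude every fixed success probability above $1/2$. The constants therefore do not depend on the choice of $2/3$.

States whose eigenvalues are all $o(n^{-1/2})$ correspond to $m=\delta_0$, for which $R(m)=1$. By Lemma 1.2 and the local bounds of Section 5, they are strictly easier than the worst case when $A=\infty$.

No closed form for $R_S$ or $R_{\rm sp}$ is claimed. Lemma 1.2 places the constant in (a) between $2.31$ and $3.76$. The range $n\gtrsim d^2$ and spectrum estimation at fixed error are not treated.

## 3 A Gaussian representation of invariant measurements

Fix $N>0$. For a matrix $X$ put
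$$\omega_X:=e^{-N\operatorname{tr}X}\bigoplus_{M\ge0}\frac{N^M}{M!}X^{\otimes M}.$$
For $X\ge0$, this is the state of $M\sim\mathrm{Poisson}(N\operatorname{tr}X)$ copies of $X/\operatorname{tr}X$. If $X\geq0$ has eigenvalues $x_i$, write
$$m_X:=\frac1N\sum_ix_i\delta_{x_i}.$$

Call an observable $O=\bigoplus_MO_M$ *invariant* if each $O_M$ commutes with permutations of the copies and with all $U^{\otimes M}$, and $\|O_M\|$ grows at most polynomially. By Schur–Weyl duality, $O_M$ is then the image of a central element of the group algebra of $S_M$. Hence invariant observables can be measured jointly, and $\operatorname{tr}(O_MX^{\otimes M})$ is a polynomial in the power sums $\operatorname{tr}X^k$.

In this section $X=\operatorname{diag}(x_i)$ is positive definite. Zero eigenvalues are removed by restricting to the range of $X$.

**3.1 Lemma (Second moment identity).** Let $Z$ have independent centered circular complex Gaussian entries with $\mathbb E|Z_{ab}|^2=x_a/N$. For invariant $O$ and $F(Y):=\operatorname{tr}(O\omega_Y)$,
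$$\operatorname{tr}(O^2\omega_X)=\mathbb E\,|F(X+Z)|^2 .$$

*Proof.* Put $f(Y)=e^{N\operatorname{tr}Y}F(Y)=\sum_MN^M\operatorname{tr}(O_MY^{\otimes M})/M!$. Terms of different degrees are orthogonal under the law of $Z$. Wick's formula and permutation invariance give
$$\mathbb E|\operatorname{tr}(O_MZ^{\otimes M})|^2=M!\,N^{-M}\operatorname{tr}(O_M^2X^{\otimes M}).$$
Thus $\mathbb E|f(Z)|^2=e^{N\operatorname{tr}X}\operatorname{tr}(O^2\omega_X)$. The law of $X+Z$ has density $\exp(2N\operatorname{Re}\operatorname{tr}Y-N\operatorname{tr}X)$ with respect to that of $Z$. Therefore $\mathbb E|F(X+Z)|^2=e^{-N\operatorname{tr}X}\,\mathbb E|f(Z)|^2$. ∎

For a polynomial $P$, integrating $-P'(z)\log\det(I-(z-X)^{-1}Z)$ over a large circle gives
$$\operatorname{tr}P(X+Z)-\operatorname{tr}P(X)=\sum_{j\ge1}\frac1j\sum_{i_1,\dots,i_j}P'[x_{i_1},\dots,x_{i_j}]\,Z_{i_1i_2}Z_{i_2i_3}\cdots Z_{i_ji_1}.\tag{3.1}$$

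For $k\ge1$, let $O^{(k)}_M$ be $N^{-k}$ times the sum of the cyclic shifts of all ordered $k$-tuples of distinct copies. Then $\operatorname{tr}(O^{(k)}\omega_Y)=\operatorname{tr}Y^k$ for every matrix $Y$. By linearity, every real polynomial $P$ has an invariant unbiased estimator $\hat P$ of $\operatorname{tr}P(X)$.

**3.2 Lemma (Variance of polynomial statistics).** Let $\nu_a(i)$ be the number of occurrences of $a$ in $i=(i_1,\dots,i_j)$. Then
$$\operatorname{Var}\hat P\le\sum_{j=1}^{\deg P}\frac1j\sum_{i_1,\dots,i_j}\big|P'[x_{i_1},\dots,x_{i_j}]\big|^2\prod_{l=1}^j\frac{x_{i_l}}N\prod_a\nu_a(i)!\,.$$

*Proof.* By Lemma 3.1 the variance is the second absolute moment of (3.1), whose terms with different $j$ are orthogonal. Regard $i$ as a closed walk. In Wick's formula it is paired with every reordering of its $j$ labelled edges that is again a closed walk. All these walks have the same divided difference. A reordering is determined by its first edge and by the order in which it uses the edges leaving each vertex. There are thus at most $j\prod_a\nu_a(i)!$ of them. ∎

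**3.3 Lemma (Gradient of a test).** Let $O$ be invariant, with $0\le O\le I$ and only finitely many $O_M\ne0$. Put $F(Y)=\operatorname{tr}(O\omega_Y)$. There is a polynomial $g$, depending on $X$, such that $\partial F/\partial x_i=g(x_i)$ at $X$ and
$$\sum_{i_1,\dots,i_j\ \rm distinct}\big|g[x_{i_1},\dots,x_{i_j}]\big|^2\prod_{l=1}^j\frac{x_{i_l}}N\le j\qquad\text{for all } j\ge1 .$$

*Proof.* Write $F(Y)=\Psi(\operatorname{tr}Y,\dots,\operatorname{tr}Y^k)$ with $\Psi$ entire. Let $g(x)=\sum_ll\,\partial_l\Psi\,x^{l-1}$, with the derivatives evaluated at the power sums of $X$. The gradient formula is the chain rule.

Expand $F(X+Z)$ in the increments of the power sums. By (3.1), each increment is a combination of monomials indexed by closed walks. For distinct $i_1,\dots,i_j$, the monomial $Z_{i_1i_2}\cdots Z_{i_ji_1}$ is not a product of two or more such monomials. Its coefficient therefore comes only from the linear part of $\Psi$, and equals $g[x_{i_1},\dots,x_{i_j}]$. Each such monomial corresponds to $j$ tuples. Distinct monomials are orthogonal, and $\mathbb E|F(X+Z)|^2\le1$ by Lemma 3.1, so Bessel's inequality gives the claim. ∎

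## 4 Estimation of linear spectral statistics

From now on Assumption 2.1 holds, $N^2\sim n$ and $T:=\log N$. Then
$$N=o(d),\qquad d=O(NT^2),\qquad NT^2/d\sim A_d,\qquad A_d=o(T^2).\tag{4.1}$$

In Sections 4 and 5 take $N^2=n-n^{3/4}$ and $X=N\rho$. A $\mathrm{Poisson}(N^2)$ variable is at most $n$ with probability $1-o(1)$, so it suffices to construct estimators from $\omega_X$. Write $m_\rho=m_X$ and $w_i=\sqrt{x_i}\in[0,\sqrt N]$.

Let $V=-V$ be a fixed, possibly empty, finite union of closed axis-parallel squares in $\mathbb C\setminus\mathbb R$. Let $\Gamma$ be the positively oriented boundary of
$$\{|\operatorname{Re}w|\le2\sqrt N,\ |\operatorname{Im}w|\le2\}\setminus V .$$
Abbreviate $K=K_{m_\rho}(w^2)$.

**4.1 Lemma (Contour bound).** Fix $V$, $\theta<1$ and $C_0$, and let $d$ be large. Let $g$ be even, real on $\mathbb R$ and holomorphic near $\{|\operatorname{Im}w|\le4\}$. Suppose $|g|\le N^{C_0}$ on the part of this strip where $|\operatorname{Re}w|\le5\sqrt N$. There is an invariant estimator $\hat g$, linear in $g$, such that every $\rho$ with $K\le\theta$ on $V$ satisfies
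$$\Big(\mathbb E\,\Big|\hat g-\sum_ig(w_i)\Big|^2\Big)^{1/2}\le C\int_\Gamma|g'(w)|\sqrt K\,|dw|+N^{-2}.\tag{4.2}$$
Moreover,
$$\int_\Gamma\sqrt K\,|dw|\le C,\qquad\int_\Gamma|w|\sqrt K\,|dw|\le CN^{1/4},\qquad\int_\Gamma|w|^{3/2}\sqrt K\,|dw|\le CN^{1/2}.\tag{4.3}$$

*Proof.*

i) *Geometry of the contour.* For $0\le s\le\sqrt N$, one of $|w-s|$ and $|w+s|$ is at least $\max(|w|,s)$. Hence
$$\frac{\max(|w|,s)^2}{|w^2-s^2|^2}\le\frac1{|w-s|^2}+\frac1{|w+s|^2}.$$
The contour has distance at least $c$ from $[-\sqrt N,\sqrt N]$, and bounded length in each unit disc. Consequently $\int_\Gamma|w|^2K\,|dw|\le C$, and (4.3) follows by Cauchy–Schwarz. The same inequality shows that
$$t_a(w):=\frac{x_a}{N|w^2-x_a|^2}\le\frac CN\quad\text{on }\Gamma .$$
Note that $\sum_at_a=K$. On the sides of the rectangle one has $K\le1/16$, so $K\le\max(\theta,1/16)$ on all of $\Gamma$.

ii) *Polynomial approximation.* Expand $g$ in Chebyshev polynomials of $[-4\sqrt N,4\sqrt N]$ and truncate at degree $2k$, where $k=\lceil\sqrt N\,T^2\rceil$. The result has the form $p(w)=P(w^2)$ with $\deg P\le k$.

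Consider the ellipses with foci $\pm4\sqrt N$ and semi-minor axes $3$ and $4$. The bound on $g$ holds inside the larger one, and the smaller one contains the $\frac12$-neighborhood of the rectangle. The logarithms of their Bernstein parameters differ by $(1+o(1))/(4\sqrt N)$. Therefore $|p-g|\le N^{C_0+1}e^{-T^2/3}$ in the smaller ellipse, and $|p-g|+|p'-g'|\le N^{-10}$ on the rectangle. Set $\hat g:=\hat P$.

iii) *Variance.* The residue theorem gives
$$P'[x_{i_1},\dots,x_{i_j}]=\frac1{4\pi \mathrm i}\int_\Gamma\frac{p'(w)\,dw}{\prod_l(w^2-x_{i_l})}.$$
Appending a letter $a$ to a word multiplies $\prod_b\nu_b!$ by $\nu_a+1$. By induction on $j$,
$$\sum_{i_1,\dots,i_j}\prod_lt_{i_l}\prod_a\nu_a(i)!\le\prod_{l=0}^{j-1}\big(K+l\max_at_a\big)\le K\,\theta_1^{\,j-1}\qquad(j\le k)$$
for a fixed $\theta_1<1$, because $k/N\to0$. Lemma 3.2 and Minkowski's integral inequality now give
$$\operatorname{Var}\hat P\le\sum_{j\ge1}\theta_1^{\,j-1}\Big(\int_\Gamma|p'|\sqrt K\,|dw|\Big)^2 .$$
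Together with (ii), this proves (4.2). ∎

The next lemma replaces the conformal map onto a strip by a rational function. It is proved in Appendix A.2.

**4.2 Lemma (Rational change of variable).** Let $m\in\mathcal M$, $0<\sigma<\kappa(m)$ and $E:=[0,\infty)\cup\{K_m\ge1\}$. There is an odd rational function $\psi$ with real coefficients and poles only at $\pm5\mathrm i$ such that
$$\psi'(0)=1,\qquad\psi(\infty)=0,\qquad\sigma\sup_{w^2\in E}|\operatorname{Im}\psi(w)|<1 .$$

**4.3 Lemma (High-frequency statistics).** Let $m_0\in\mathcal M$, and let $Y$ be a real Schwartz function with frequencies in $[-\sigma,\sigma]$, where $0<\sigma<\kappa(m_0)$. With $\psi$ from Lemma 4.2, define
$$y_v(w):=Y\big(T(\psi(w)-\psi(v))\big)\,e^{-\sqrt T(w-v)^2},\qquad0\le v\le1 .$$
There are $c>0$ and a neighborhood $\mathcal U$ of $m_0$ such that $\sum_i(y_v(w_i)+y_v(-w_i))$ is estimated with root mean square error $O(N^{1-c})$, uniformly in $v$ and in $\rho$ with $m_\rho\in\mathcal U$.

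*Proof.* For small $\delta>0$, the set
$$\{w:\ |\operatorname{Im}w|\le2,\ \sigma|\operatorname{Im}\psi(w)|\ge1-\delta\}$$
is compact and disjoint from the closed set $\{w^2\in E\}$. Choose $V$ containing the first set in its interior and avoiding the second. The function $K_m(w^2)$ is jointly continuous on $\mathcal M\times V$. Hence it is at most some $\theta<1$ on $\mathcal U\times V$, for a neighborhood $\mathcal U$ of $m_0$.

One has $|Y(\zeta)|+|Y'(\zeta)|\le Ce^{\sigma|\operatorname{Im}\zeta|}$, and $\psi,\psi'$ are bounded on $\{|\operatorname{Im}w|\le4\}$. Thus $|y_v|\le N^{C_0}$ on this strip, and $|y_v'(\pm w)|\le N^{1-\delta+o(1)}$ on $\Gamma$. Apply Lemma 4.1. ∎

**4.4 Lemma (Data-driven choice of the domain).** Let $(\varepsilon_d)$ be a sequence. Suppose each $m_0\in\mathcal M$ has a neighborhood $\mathcal U$ and an estimator, computed from invariant observables, whose error exceeds $\varepsilon_d$ with probability $o(1)$ uniformly over $m_\rho\in\mathcal U$. Then one estimator has this property uniformly over all states.

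*Proof.* By the Stone–Weierstrass theorem,
$$\operatorname{dist}(m,m')=\sum_{l\ge1}\Big|\int(x+25)^{-l}\,d(m-m')\Big|$$
metrizes $\mathcal M$. Take a finite subcover of the given neighborhoods, and $\lambda>0$ such that every ball of radius $\lambda$ lies in one of its members.

Apply Lemma 4.1 with $V=\emptyset$ to $g(w)=w^2(w^2+25)^{-l}$. This estimates $\int(x+25)^{-l}dm_\rho=N^{-1}\sum_ig(w_i)$ with root mean square error $O(1/N)$. Fitting a sufficiently large fixed number of these integrals gives $\hat m\in\mathcal M$ with $\operatorname{dist}(\hat m,m_\rho)<\lambda$, with probability $1-o(1)$. Use the estimator of a member containing the $\lambda$-ball around $\hat m$. All observables involved commute, so a union bound over the members that contain $m_\rho$ completes the proof. ∎

## 5 Proofs of the upper bounds

Fix a real even Schwartz function $\varphi$ whose Fourier transform is supported in $[-\frac1{10},\frac1{10}]$ and equals one near zero. For every $k$,
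$$|\varphi(\zeta)|\le C_k(1+|\zeta|)^{-k}e^{|\operatorname{Im}\zeta|/10}.\tag{5.1}$$
Let $B$ be the convolution of $s\mapsto\eta(s^2)$ with $\varphi$, and let
$$e(s):=\eta(s^2)-B(s).$$
The third derivative of $\eta(s^2)$ is $-4/s$, and the moments of $\varphi$ of positive order vanish. Taylor's formula therefore shows that the continuous function $e$ vanishes at infinity.

### 5.1 Upper bound in Theorem 2.4

The following lemma is proved in Appendix A.3.

**5.1 Lemma (Best linear approximation).** Let $\kappa\in[1,\infty]$, $b\in[0,\infty]$ and $\delta>0$. There are $c_0\in\mathbb R$ and a real even Schwartz function $Y$, with frequencies in a compact subset of $(-\kappa,\kappa)$, such that
$$\Big|\int(e-Y)\,dH-c_0\Big|\le W_\kappa(b)+\delta\qquad\text{for all }H\in\mathcal M\text{ with }\int s^2dH\le b .$$
Furthermore, $W(\infty)=\beta$.

The last assertion gives $\Lambda(\infty)=\beta\sup_m\kappa(m)^{-2}=\pi^2\beta R_S/16$.

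i) *Decomposition of the entropy.* Let $s_i=Tw_i$ and $H_\rho=d^{-1}\sum_i\delta_{s_i}$. The identity
$$\eta(x)=T^{-2}\eta(T^2x)+2x\log T\tag{5.2}$$
gives
$$S(\rho)=\log(NT^2)+\frac1{NT^2}\sum_iB(s_i)+\frac d{NT^2}\int e\,dH_\rho .\tag{5.3}$$
For $g(w)=B(Tw)$ and $V=\emptyset$, (5.1) yields $|g'(w)|\le CT^{5/2}N^{1/5}|w|^{3/2}$ on $\Gamma$. By Lemma 4.1, the sum $\sum_iB(s_i)$ is estimated with root mean square error $O(N^{4/5})=o(d)$.

ii) *Bias near a given measure.* Fix $m_0\in\mathcal M$ and $\delta>0$. Take $Y$ and $c_0$ from Lemma 5.1 with $\kappa=\kappa(m_0)$ and $b=A\,m_0(\{0\})$. For large $d$ and $m_\rho$ in some neighborhood of $m_0$,
$$\Big|\int(e-Y)\,dH_\rho-c_0\Big|\le\Lambda(A)+2\delta .\tag{5.4}$$
Indeed, otherwise there are violating states with $d\to\infty$, $m_\rho\to m_0$ and $H_\rho\to H$ vaguely. If $A<\infty$, then for all $\lambda,\gamma>0$,
$$\int_{[0,\lambda)}s^2\,dH\le\limsup\frac{NT^2}d\,m_\rho([0,\gamma])\le A\,m_0([0,\gamma]).$$
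Thus $\int s^2dH\le b$, which is trivial if $A=\infty$. Since $e-Y$ vanishes at infinity, this contradicts Lemma 5.1.

iii) *Estimation of $\int Y\,dH_\rho$.* One has $\sup_{w\in\mathbb R}|y_0(w)-Y(Tw)|\to0$. For $|w|>T^{-1/8}$, both functions tend to zero uniformly. For the remaining $w$, this follows from $\psi(w)/w\to1$ and the decay of $Y$ and $Y'$. Since $y_0$ is even, Lemma 4.3 estimates $\int Y\,dH_\rho$ with error $o(1)$ in probability, uniformly for $m_\rho$ near $m_0$.

iv) *Gathering bounds.* In (5.3), replace $\int e\,dH_\rho$ by $c_0$ plus the estimate from (iii), and use the estimate from (i). By (4.1) and (5.4), the error is at most $(\Lambda(A)+3\delta)/A_d$ with probability $1-o(1)$, uniformly near $m_0$. Lemma 4.4 gives $\limsup A_d\varepsilon_S\le\Lambda(A)$. ∎

### 5.2 Upper bound in Theorem 2.2

Here $A=\infty$. Let $\mathcal N(v)=\#\{i:w_i>v\}$. For functions on $(0,\sqrt N]$ write
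$$\langle f\rangle=\int_0^{\sqrt N}f(v)\,2v\,dv,\qquad\|f\|=\langle|f|\rangle .$$
Note that $\langle\mathcal N\rangle=N$.

i) *Reduction to the counting function.* Any real estimate $\hat{\mathcal N}$ yields a sorted probability vector $\hat\alpha$ with
$$N\|\hat\alpha-\alpha\|_1\le\|\hat{\mathcal N}-\mathcal N\|+|\langle\hat{\mathcal N}-\mathcal N\rangle| .\tag{5.5}$$
To see this, let $\mathcal N'$ be $\hat{\mathcal N}$ clipped to $[0,d]$, so that
$$\|\mathcal N'-\mathcal N\|=\|\hat{\mathcal N}-\mathcal N\|-\|\hat{\mathcal N}-\mathcal N'\|.$$
Set $\hat x_j=\langle\min(1,(\mathcal N'-j+1)_+)\rangle$ for $j\le d$. The same formula applied to $\mathcal N$ gives $x_j$. Hence $\hat x$ is sorted, $\|\hat x-x\|_1\le\|\mathcal N'-\mathcal N\|$ and $\sum_j\hat x_j=\langle\mathcal N'\rangle$. Rescale $\hat x$ to have sum $N$, using the constant vector if $\hat x=0$. This moves it in $\ell_1$ by
$$|\langle\mathcal N'-\mathcal N\rangle|\le\|\hat{\mathcal N}-\mathcal N'\|+|\langle\hat{\mathcal N}-\mathcal N\rangle|,$$
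which proves (5.5).

ii) *Approximation of the step function.* Let $\chi=\mathbf 1_{(0,\infty)}$, $\Phi=\chi*\varphi$ and $r=\chi-\Phi$. The function $r$ is odd almost everywhere and decays rapidly.

For every $\sigma>0$, there is a real odd entire function of exponential type $\sigma$ at $L^1(\mathbb R)$-distance $\pi/\sigma$ from the sign function (Vaaler, 1985, Section 2). For $\sigma\ge1$, it follows that $r$ is at $L^1$-distance $\pi/(2\sigma)$ from an odd integrable function with frequencies in $[-\sigma,\sigma]$. Multiplying the latter by $a(\gamma\,\cdot)$ makes it a Schwartz function, if $a$ is an even Schwartz function with bounded frequencies and $a(0)=1$. As $\gamma\to0$, the change in $L^1$ and the increase of the frequencies tend to zero.

Fix $m_0\in\mathcal M$ and $\delta>0$. By the above, there is a real odd Schwartz function $Y$, with frequencies in a compact subset of $(-\kappa(m_0),\kappa(m_0))$, such that
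$$\|r-Y\|_{L^1(\mathbb R)}\le\frac\pi{2\kappa(m_0)}+\delta .$$

iii) *The estimator and its noise.* For a small fixed $v_0\in(0,1)$, put
$$f_v(w)=\Phi(T(w-v))+\mathbf 1_{v\le v_0}\,y_v(w),\qquad g_v(w)=f_v(w)+f_v(-w),$$
and let $\hat{\mathcal N}(v):=\hat g_v$. By (5.1), for $w\in\Gamma$,
$$\int_0^{\sqrt N}T\,|\varphi(T(\pm w-v))|\,2v\,dv\le CN^{1/5}|w| .$$
Integrate (4.2) over $v$ for the terms containing $\Phi$, and apply Lemma 4.3 to the others. This gives, for $m_\rho$ near $m_0$,
$$\mathbb E\,\Big\|\hat{\mathcal N}-\sum_ig_\bullet(w_i)\Big\|=O(N^{9/20}+N^{1-c})=o(N/T).\tag{5.6}$$

iv) *Bias.* For real $w$ put $u=T(w-v)$ and $\Delta_w(v)=r(u)-\mathbf 1_{v\le v_0}y_v(w)$. Then
$$\mathcal N(v)-\sum_ig_v(w_i)=\sum_i\big(\Delta_{w_i}(v)+\Delta_{-w_i}(v)\big).$$
If $|w|\le2v_0$ and $v\le v_0$, then $y_v(w)=Y(\lambda u)\,e^{-u^2T^{-3/2}}$, where $\lambda=\lambda(w,v)\to1$ uniformly as $v_0\to0$. Thus, for small $v_0$, large $d$, $|w|\le v_0/2$ and all $v$,
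$$|\Delta_w(v)-(r-Y)(u)|\le\delta(1+|u|)^{-3}.$$
For $v>v_0$, this uses $|u|\ge Tv_0/2$ and the decay of $Y$.

In the variable $u$, the measure $2v\,dv$ on $v>0$ is $\frac2T(w-u/T)_+\,du$, and $(w-u/T)_+=w_++O(|u|/T)$. Since $r-Y$ is odd, it follows for $|w|\le v_0/2$ that
$$\|\Delta_w\|+|\langle\Delta_w\rangle|\le\frac{2w_+}T\Big(\frac\pi{2\kappa(m_0)}+3\delta\Big)+\frac C{T^2}.\tag{5.7}$$

For $|w|>v_0/2$ one has $\|\Delta_w\|\le C|w|/T$. Indeed, for $v\le v_0$, the value $|y_v(w)|$ is at most $C(1+|u|)^{-3}$ if $|w|\le2v_0$, and at most $Ce^{-\sqrt Tv_0^2}$ otherwise. As $\sum_{w_i>v_0/2}w_i\le2N/v_0$, these eigenvalues contribute $O(N/T)$ in total.

v) *Gathering bounds.* Take $v_0$ so small that also $m_0([0,v_0^2])<m_0(\{0\})+\delta$. The same upper bound holds for $m([0,v_0^2])$ when $m$ is near $m_0$. By Cauchy–Schwarz,
$$\sum_{w_i\le v_0/2}w_i\le\sqrt{dN\,(m_0(\{0\})+\delta)} .$$
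Now (5.5)–(5.7) and Markov's inequality give, with probability $1-o(1)$,
$$\tfrac12\|\hat\alpha-\alpha\|_1\le\Big(\frac\pi{2\kappa(m_0)}+3\delta\Big)\sqrt{\frac{d\,(m_0(\{0\})+\delta)}{NT^2}}+O\Big(\frac1{A_d}+\frac1T\Big).$$
The last term is $o(A_d^{-1/2})$ by (4.1) and $A=\infty$. Also $\pi/(2\kappa(m_0))=\frac{\pi^2}8\sqrt{R(m_0)}$. Lemma 4.4 and $\delta\to0$ give the upper bound. ∎

## 6 Indistinguishable spectra and the lower bounds

In this section $N^2=n+n^{3/4}$. The relations (4.1) still hold.

**6.1 Definition (Admissible pair of densities).** Let $m\in\mathcal M$ with $R(m)>0$. Two smooth probability densities $p_0,p_1$ on $[0,\infty)$, which may depend on $d$, are *admissible for $m$* if the following conditions hold for a fixed $\kappa'>\kappa(m)$ and a scale $1\le\ell=o(T)$.

- (P1) $c\le\ell(1+s/\ell)^6p_i(s)\le C$ and $|p_i'|+|p_i''|\le C$.
- (P2) $q:=p_1-p_0$ equals $q_+(s)+q_+(-s)$, where $q_+$ is a Schwartz function with frequencies in $[\kappa',\infty)$ and $\|q_+\|_{L^1}\le C$.
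- (P3) $A_d^{-1}\int s^2p_0\to\mu$, where $\mu\le m(\{0\})$ and $\mu<1$.

By (P2), the two densities have the same second moment. Let $Q_t$ be the quantile function of $p_t=(1-t)p_0+tp_1$.

**6.2 Theorem (Indistinguishable spectra).** Let $p_0,p_1$ be admissible for $m$. There are integers $L=O(T^4)$ and $D\sim d/L$, an increasing function $x(s)$, and positive semidefinite $d\times d$ matrices $X_0,X_1$ with the following properties.

a) One has $0\le T^2x(s)\le Cs^2$. For each fixed $\lambda$, $T^2x'(s)/(2s)\to1$ uniformly on $(0,\lambda\ell]$.

b) The eigenvalues of $X_t$, for $t\in\{0,1\}$, consist of a common list together with $L$ copies of each number
$$x(Q_t(\xi_l)),\qquad\xi_l=(l-\tfrac12)/D,\quad1\le l\le D .$$
Moreover, $\operatorname{tr}X_t=N+o(1)$.

c) For $\rho_t=X_t/\operatorname{tr}X_t$ and Haar-distributed $U$, the trace distance between the states $\mathbb E\,(U\rho_tU^*)^{\otimes n}$, $t\in\{0,1\}$, tends to zero.

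The main step is to show that the gradient of any test is close to a bounded holomorphic function on compact parts of $\Omega_m$. This follows from Newton interpolation at random nodes. For $\tau>0$ write
$$K_m^\tau(y):=\int\frac{dm(x)}{|y-x|^2+\tau}.$$

**6.3 Lemma (Holomorphic extension).** Let $\Omega\subset\mathbb C$ be bounded and open, $\tau>0$ and $0<\theta<1$. Let $m$ be a finitely supported measure on $\mathbb R$ of mass at most $2$, with $K_m^\tau\ge\theta^{-2}$ on $\Omega$. Suppose a polynomial $g$ satisfies
$$\int|g[x_1,\dots,x_j]|^2\,dm^{\otimes j}\le2j\qquad\text{for }1\le j\le J+1 .\tag{6.1}$$
Then there is a holomorphic $\tilde g$ on $\Omega$ with $|\tilde g|\le C$ and
$$|g(y)-\tilde g(y)|\le CJ^2\theta^J\,m(\{y\})^{-1/2}$$
at every atom $y\in\Omega$ of $m$. The constant depends only on $\Omega$, $\tau$ and $\theta$.

*Proof.*

i) *Averaged Newton formula.* Put
$$u(y,x)=\frac{1}{(|y-x|^2+\tau)\,K_m^\tau(y)}.$$
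For $y\in\Omega$, both $u$ and $\bar\partial_yu$ are bounded, and
$$\int u\,dm=1,\qquad\int|y-x|^2u^2\,dm\le\frac1{K^\tau_m(y)}\le\theta^2 .$$
Define
$$g_1(y)=\sum_{j=1}^J\int g[x_1,\dots,x_j]\prod_{l<j}(y-x_l)\prod_{l\le j}u(y,x_l)\,dm^{\otimes j}.$$
By Cauchy–Schwarz and (6.1), the $j$-th term is at most $C\sqrt j\,\theta^{j-1}$ in modulus. Hence $|g_1|\le C$. Newton's interpolation formula gives
$$g(y)-g_1(y)=\int g[x_1,\dots,x_J,y]\prod_{l\le J}(y-x_l)\,u(y,x_l)\,dm^{\otimes J}.\tag{6.2}$$
At an atom $y$, the case $j=J+1$ of (6.1) bounds this by $\theta^J\sqrt{2(J+1)/m(\{y\})}$.

ii) *Correction to a holomorphic function.* Apply $\bar\partial_y$ to (6.2). Only the factors $u$ contribute, and by symmetry the $J$ resulting terms are equal. In the term containing $\bar\partial_yu(y,x_1)$, use
$$(y-x_1)\,g[x_1,\dots,x_J,y]=g[x_2,\dots,x_J,y]-g[x_1,\dots,x_J].$$
The first summand does not depend on $x_1$ and drops out, since $\int\bar\partial_yu\,dm=0$. Hence
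$$\bar\partial g_1(y)=J\int g[x_1,\dots,x_J]\,\bar\partial_yu(y,x_1)\prod_{l=2}^J(y-x_l)\,u(y,x_l)\,dm^{\otimes J}=O(J^{3/2}\theta^J).$$
The function
$$\tilde g(y)=g_1(y)-\frac1\pi\int_\Omega\frac{\bar\partial g_1(\zeta)}{y-\zeta}\,d^2\zeta$$
is holomorphic on $\Omega$ and differs from $g_1$ by $O(J^{3/2}\theta^J)$. ∎

### 6.1 Proof of Theorem 6.2

i) *Conformal coordinates.* Let $h$ be the Riemann map from $\mathbb D$ onto the component of $\Omega_m$ containing zero, with $h(0)=0$ and $h'(0)=R(m)$. By symmetry it is real and increasing on $(-1,1)$. Choose $r_1<r_2<1$ with $\kappa_1:=\kappa(m)/\sqrt{r_1}<\kappa'$. Set $\Omega=h(r_2\mathbb D)$ and
$$x(s):=h\Big(r_1\tanh^2\frac{\pi\kappa_1s}{4T}\Big).$$
This function is even and holomorphic on $\{|\operatorname{Im}s|<T/\kappa_1\}$, with values in $h(r_1\mathbb D)$. By the definition of $\kappa(m)$, its Taylor series begins with $s^2/T^2$. This gives (a), and also $x(s)\ge c\min(1,s^2/T^2)$ for real $s$.

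ii) *A path of spectra.* The closure of $\Omega$ is a compact subset of $\Omega_m$. By monotone convergence and compactness, $K_m^\tau>1$ on it for some $\tau>0$. The function $K^\tau_m(y)$ is jointly continuous in $m$ and $y$. Hence there is a finitely supported measure $m'$ on $(0,\infty)$, of mass less than $1-\mu$, such that $K^\tau_{\mu\delta_0+m'}>1$ on the closure of $\Omega$.

Let $J=\lceil T^2\rceil$ and $L=2(J+1)^2$. For $t\in[0,1]$, let the diagonal matrix $X_t$ have the following entries:

- $\lfloor Nm'(\{a\})/a\rfloor$ copies of each atom $a$ of $m'$;
- $L$ copies of each moving value $x(Q_t(\xi_l))$, for $1\le l\le D$;
- $L$ copies of one value independent of $t$, chosen so that $\operatorname{tr}X_0=N$;
- fewer than $L$ zeros.

The first group has $O(N)=o(d)$ entries, so $D\sim d/L$.

The empirical distribution function of the points $Q_t(\xi_l)/\ell$ is within $1/(2D)$ of that of the density $\ell p_t(\ell\,\cdot)$. Its tail is at most twice the tail of this density, hence $O(u^{-5})$ at $u$. Averages of continuous functions of at most cubic growth over these points therefore differ from the corresponding integrals by $o(1)$, uniformly in $t$.

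By (a), (P3) and $\ell=o(T)$, the moving part of $m_{X_t}$ thus converges weakly to $\mu\delta_0$. In particular, the value in the third group is positive and tends to infinity. It follows that $m_{X_t}$ has mass $1+o(1)$ and converges vaguely to $\mu\delta_0+m'$, uniformly in $t$. Consequently $K^\tau_{m_{X_t}}\ge\theta^{-2}$ on $\Omega$, for a fixed $\theta<1$ and all large $d$.

iii) *The gradient of a test.* Let $O$ and $F$ be as in Lemma 3.3. Fix $t$, and let $g$ be the polynomial belonging to $X_t$. Every nonzero eigenvalue has multiplicity at least $L$. For $j\le J+1$, a proportion at least $(1-j/L)^j\ge\frac12$ of the index tuples with prescribed eigenvalues therefore has distinct entries. Thus (6.1) holds for $m_{X_t}$.

By (P1) one has $Q_t(\xi_l)\ge c/d$. Each moving eigenvalue is therefore an atom of $m_{X_t}$ of mass at least $N^{-C}$, and it lies in $\Omega$. Lemma 6.3 gives a holomorphic $\tilde g$ on $\Omega$ with $|\tilde g|\le C$, and with $|g-\tilde g|\le N^{-10}$ at the moving eigenvalues.

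iv) *Motion along the path.* Put $\Theta(s)=\int_0^{x(s)}\tilde g(y)\,dy$. This function is even, bounded and holomorphic on $\{|\operatorname{Im}s|<T/\kappa_1\}$. Since $r_1<r_2$, Cauchy's estimates show that its first three derivatives on $[0,\infty)$ are $O(e^{-cs/T})$. The same holds for $x(s)$.

At $s=Q_t(\xi)$ one has
$$\partial_tQ_t(\xi)=-\frac1{p_t(s)}\int_0^sq,\qquad\frac{\partial}{\partial\xi}=\frac1{p_t(s)}\frac{\partial}{\partial s},\qquad\frac1{p_t(s)}\le CT(1+s)^6 .$$
Hence the velocities $\dot x_i$ of the eigenvalues are $O(T^C)$. Likewise, the second $\xi$-derivative of $\Theta'(Q_t)\,\partial_tQ_t$ is $O(T^C)$ on $(0,1)$. The midpoint rule and an integration by parts give
$$\sum_{i\ \rm moving}\tilde g(x_i)\dot x_i=LD\Big(\int_0^\infty\Theta\,q\,ds+O(T^CD^{-2})\Big).\tag{6.3}$$

By (P2), the integral equals $\int_{\mathbb R}\Theta q_+$. Choose $\kappa_2\in(\kappa_1,\kappa')$ and shift the line of integration to $\operatorname{Im}s=T/\kappa_2$. In the upper half plane, $e^{-\mathrm i\kappa's}q_+(s)$ is the Poisson integral of its boundary values. So the $L^1$-norm of $q_+$ on the new line is at most $Ce^{-\kappa'T/\kappa_2}=CN^{-\kappa'/\kappa_2}$. Since $d=N^{1+o(1)}$, the expression (6.3) is $o(1)$.

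With (iii), this shows $\frac{\partial}{\partial t}F(X_t)=o(1)$, uniformly in $t$ and $O$. The same calculation with $\tilde g=1$ gives $\operatorname{tr}X_t=N+o(1)$, which completes (b).

v) *Return to $n$ copies.* Let $0\le\Pi\le I$ be a test on $n$ copies. For $n\le M\le2n$, let $O_M$ be the average of $\Pi\otimes I$ over permutations of the copies and over conjugation by $U^{\otimes M}$. Let $O_M=0$ otherwise. Under $\omega_{X_t}$, one has $n\le M\le2n$ with probability $1-o(1)$. Therefore
$$F(X_t)=\operatorname{tr}\big(\Pi\,\mathbb E(U\rho_tU^*)^{\otimes n}\big)+o(1),$$
and (c) follows from (iv). ∎

An estimator that succeeds with probability $2/3$, and whose error is less than half the distance between the targets of $\rho_0$ and $\rho_1$, would distinguish the states in (c). It remains to choose densities that make this distance large.

### 6.2 Lower bound in Theorem 2.4

The following lemma is proved in Appendix A.3.

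**6.4 Lemma (Smooth near-extremal pairs).** Let $\kappa\in[1,\infty)$, $b\in(0,\infty]$ and $\delta>0$. There are fixed densities $p_0,p_1$, satisfying (P1) and (P2) with $\ell=1$ and some $\kappa'>\kappa$, such that
$$\int s^2p_0<b\qquad\text{and}\qquad\tfrac12\int\eta(s^2)(p_1-p_0)\ge W_\kappa(b)-\delta .$$

Take $m$ with $R(m)>0$ and $b=A\,m(\{0\})>0$. All other measures contribute zero to $\Lambda(A)$. The densities of Lemma 6.4 for $\kappa=\kappa(m)$ are admissible for $m$, with $\mu=A^{-1}\int s^2p_0$.

For the states of Theorem 6.2,
$$S(\rho_t)=\log\operatorname{tr}X_t+\frac{\operatorname{tr}\eta(X_t)}{\operatorname{tr}X_t}=\log N+\frac{\operatorname{tr}\eta(X_t)}N+o(T/N).$$
The common eigenvalues cancel in the difference. By (5.2),
$$S(\rho_1)-S(\rho_0)=\frac{L}{NT^2}\sum_{l=1}^D\Big[\eta\big(T^2x(Q_1(\xi_l))\big)-\eta\big(T^2x(Q_0(\xi_l))\big)\Big]+o(T/N).$$
By (a) of Theorem 6.2, $\eta(T^2x(s))\to\eta(s^2)$ locally uniformly, and $|\eta(T^2x(s))|\le C(1+s^3)$. The tail bound in step (ii) of Subsection 6.1 gives
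$$A_d\big(S(\rho_1)-S(\rho_0)\big)\to\int\eta(s^2)(p_1-p_0)\ge2W_{\kappa(m)}(b)-2\delta .$$
Hence $\liminf A_d\varepsilon_S\ge\Lambda(A)$. ∎

### 6.3 Lower bound in Theorem 2.2

i) *Two interlacing combs.* Take $m$ with $m(\{0\})>0$, and fix $\kappa''>\kappa'>\kappa(m)$ and $\delta>0$. Choose a nonnegative even Schwartz function $a$ with bounded frequencies such that
$$\int_0^\infty a=1,\qquad\int_0^\infty u^2a(u)\,du<m(\{0\}),\qquad\int_0^\infty u\,a(u)\,du>\sqrt{m(\{0\})}-\delta .$$
Two narrow bumps centered just inside $\pm\sqrt{m(\{0\})}$ have these properties.

Let $\mathcal F$ be a Fejér kernel of period $2\pi$ and mean one, and let $f$ be the density on $[0,\infty)$ proportional to $(1+u^2)^{-3}$. For $\ell=\sqrt{A_d}\to\infty$ and small $\gamma>0$, set
$$p_i(s)=\frac{1-\gamma}\ell\,a(s/\ell)\,\mathcal F(\kappa''s+i\pi)+\frac\gamma\ell\,f(s/\ell),\qquad i\in\{0,1\}.$$
The frequencies of $a(\cdot/\ell)$ shrink to zero. For large $d$, the nonconstant harmonics of $\mathcal F$ thus affect neither the mass nor the second moment, and (P2) holds. Conditions (P1) and (P3) hold for small $\gamma$, so the pair is admissible for $m$.

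ii) *Distance between the spectra.* The function
$$G(s)=\int_0^s\big(\mathcal F(\kappa''u+\pi)-\mathcal F(\kappa''u)\big)\,du$$
is odd and periodic. As the degree of $\mathcal F$ grows, $G$ converges boundedly almost everywhere to a square wave of amplitude $\pi/\kappa''$. Fix the degree so that the mean of $|G|$ exceeds $\pi/\kappa''-\delta$. Two integrations by parts give
$$\int_0^sq=\frac{1-\gamma}\ell\,a(s/\ell)\,G(s)+O(\ell^{-2}).$$

The $\ell_1$-distance between two sorted lists equals the $L^1$-distance between their counting functions. At the level $x(s)$, the counting functions of $X_0$ and $X_1$ differ by at least $LD|\int_0^sq|-L$. Integrate over $s\le\lambda\ell$, use (a) of Theorem 6.2, and divide by $2N$. The total variation distance between the spectra of $\rho_0$ and $\rho_1$ is then at least
$$\frac{d\,\ell}{NT^2}\Big[(1-\gamma)\Big(\frac\pi{\kappa''}-\delta\Big)\int_0^\lambda u\,a(u)\,du-o(1)\Big].$$
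Here $d\ell/(NT^2)\sim A_d^{-1/2}$. Letting $\lambda\to\infty$, $\gamma,\delta\to0$ and $\kappa''\to\kappa(m)$ yields
$$\liminf\sqrt{A_d}\,\varepsilon_{\rm sp}\ge\frac{\pi\sqrt{m(\{0\})}}{2\kappa(m)}=\frac{\pi^2}8\sqrt{m(\{0\})R(m)} .$$
Taking the supremum over $m$ completes the proof. ∎

## A Proofs of auxiliary results

### A.1 Proof of Lemma 1.2

The set $\Omega_m$ lies in the strip $\{|\operatorname{Im}z|<1\}$, whose conformal radius at zero is $4/\pi$. This gives the upper bound, and $\kappa(m)\ge2/\sqrt\pi>1$.

For the lower bound, let $a=0.9$ and $m=(1-\gamma)\delta_0+\gamma\delta_a$. Define
$$k(\zeta)=\frac{1+a\zeta}{2(1-a^2)(1-a\zeta)}-1,\qquad h(\zeta)=\zeta(1+\gamma k(\zeta)).$$
On the unit circle, $2\operatorname{Re}k(\zeta)=|\zeta-a|^{-2}-2$. Hence $K_m(h(\zeta))=1+\gamma+O(\gamma^2)$ there. For small $\gamma$, the curve $h(\partial\mathbb D)$ thus lies in a component of $\Omega_m$. This component is simply connected, so it contains $h(\mathbb D)$ by the argument principle. Since $k(0)>1.6$,
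$$m(\{0\})R(m)\ge(1-\gamma)(1+1.6\gamma)>1$$
for small $\gamma$. ∎

### A.2 Proof of Lemma 4.2

i) *Approximation from outside.* The set $E$ is closed and lies within distance one of $[0,\infty)$. It meets $\mathbb R$ in an interval, and with each $z$ it contains the segment from $z$ to $\bar z$. Therefore $\mathbb C\setminus E$ is connected, and the open $\frac1k$-neighborhoods $U_k$ of $E$ are connected and simply connected.

The interior of $E$ lies in $\Omega_m$. Indeed, for an interior point $z$ there is $z'\in E$ with the same real part and $|\operatorname{Im}z'|>|\operatorname{Im}z|$, and then $K_m(z)>K_m(z')\ge1$.

The Riemann maps $h_k:\mathbb D\to U_k$ with $h_k(0)=0$ and $h_k'(0)>0$ form a normal family. Every nonconstant limit is an open map into $E$, hence a map into $\Omega_m$. Thus $\limsup h_k'(0)\le R(m)$. Fix $k$ and $r_0<1$ such that $f=h_k^{-1}$ satisfies $\frac4\pi r_0\sqrt{f'(0)}>\sigma$.

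ii) *A map into a strip.* The function $f(z)/z$ has no zeros on $U_k$. Hence
$$\psi_0(w)=\frac4\pi\operatorname{artanh}\Big(r_0\,w\sqrt{f(w^2)/w^2}\Big)$$
is odd, bounded and holomorphic on $\{w^2\in U_k\}$. It satisfies $|\operatorname{Im}\psi_0|<1$ and $\psi_0'(0)>\sigma$.

For $z\in E$, the number $(1+\gamma z)^{-1}$ is within $O(\gamma)$ of $[0,1]$. Thus $\psi_1(w)=\psi_0(w)/(1+\gamma w^2)$ satisfies
$$\sigma\sup_{w^2\in E}|\operatorname{Im}\psi_1(w)|<\psi_1'(0)\tag{A.1}$$
for small $\gamma>0$.

iii) *Rational approximation.* Write $\zeta=1/(w^2+25)$ and $\psi_1(w)=w\zeta\,G(\zeta)$. The function $G$, with $G(0)=0$, is continuous on the compact set $\{1/(z+25):z\in E\}\cup\{0\}$ and holomorphic in its interior. This set has connected complement. By Mergelyan's theorem, $G$ is a uniform limit of polynomials $p$ on it, and by symmetry they may be taken real.

The factor $w\zeta$ is bounded on $\{w^2\in E\}$, and $0\in E$. Hence (A.1) persists for $w\zeta\,p(\zeta)$ when $p$ is close enough to $G$. Dividing this function by its derivative at zero gives $\psi$. ∎

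### A.3 Proofs of Lemmas 5.1 and 6.4

Let $\mathcal H=\{H\in\mathcal M:\int s^2dH\le b\}$, which is compact and convex. Call $H_0,H_1\in\mathcal H$ *matched* if their cosine transforms agree on $[0,\kappa)$. Let $\tilde W$ be half the supremum of $\int e\,d(H_1-H_0)$ over matched pairs. If $\kappa=\infty$ or $b=0$, then matched measures coincide and $\tilde W=0=W_\kappa(b)$. Steps (i) and (ii) treat the other cases.

i) *Pairs with finite third moments.* For such a matched pair, the even extension of $H_1-H_0$ has zero convolution with $\varphi$. By Fubini's theorem it annihilates $B$, so
$$\int e\,d(H_1-H_0)=\int\eta(s^2)\,d(H_1-H_0).$$
The second moments also agree. The substitution $s\mapsto\kappa s$ therefore shows that half the supremum over matched probability measures with finite third moments is $W_\kappa(b)$.

ii) *Smoothing.* Take any matched pair. The two masses are equal, so adding the same atom at zero makes both probability measures. Extend them evenly to $\mathbb R$ and apply the following operations to both, each with a sufficiently small parameter.

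1. Dilate by a factor slightly less than one. The interval of matched frequencies becomes strictly larger, and for finite $b$ the second moments become less than $b$.
2. Multiply by $a(\gamma s)$ and put the lost mass at zero. Here $a$ is an even Schwartz function with $0\le a\le1$, $a(0)=1$ and frequencies in $[-1,1]$. The matched interval shrinks by at most $\gamma$, the two lost masses are equal, and all moments become finite.
3. Convolve with a narrow Gaussian.
4. Mix in a small multiple of the density proportional to $(1+s^2)^{-3}$.

After folding back to $[0,\infty)$, the densities satisfy (P1) and (P2) with $\ell=1$ and some $\kappa'>\kappa$. Their second moments are less than $b$. Since $e$ is bounded and continuous, its integrals change arbitrarily little. With (i), this proves $\tilde W=W_\kappa(b)$ and Lemma 6.4.

iii) *Duality.* Let $Y$ range over the linear space of functions allowed in Lemma 5.1. A pair is matched exactly when $H_1-H_0$ annihilates this space. Sion's minimax theorem gives
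$$\inf_Y\max_{H_0,H_1\in\mathcal H}\int(e-Y)\,d(H_1-H_0)=\max_{H_0,H_1\in\mathcal H}\inf_Y\int(e-Y)\,d(H_1-H_0)=2\tilde W .$$
Take a nearly optimal $Y$, and let $c_0$ be the midpoint of the range of $\int(e-Y)\,dH$ over $\mathcal H$. This proves the first assertion of Lemma 5.1.

iv) *The constant $\beta$.* Let $\kappa=1$ and $b=\infty$. Applied to point masses, step (iii) shows that $B+Y+c_0$ approximates $\eta(s^2)$ uniformly within $W(\infty)+\delta$. Hence $\beta\le W(\infty)$.

Conversely, let $F$ be entire of type at most one and at finite uniform distance from $\eta(s^2)$. By the Paley–Wiener–Schwartz theorem, $F$ has frequencies in $[-1,1]$. It therefore annihilates the even extension of $p_1-p_0$ from Lemma 6.4. This gives $W(\infty)-\delta\le\sup_s|\eta(s^2)-F(s)|$, so $W(\infty)\le\beta$. ∎

### A.4 Proof of Corollary 2.5

i) *Behavior of $W$.* The function $W$ is nondecreasing and bounded. Mixing pairs shows that it is concave. Also $W(b)\to0$ as $b\to0$, because the measures then tend to $\delta_0$ and $e$ is bounded and continuous.

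It will now be shown that $W(b)/b\to\infty$ as $b\to0$. With $a$ as in Appendix A.3 and $0<\gamma<\frac12$, put
$$\Delta=\sum_{k\in\mathbb Z}\frac{(-1)^ka(k)}{(k+\gamma)^2}\,\big(\delta_{|k+\gamma|}-\delta_0\big).$$
By Poisson summation, the second derivative of its cosine transform vanishes on $[0,1]$. The transform and its first derivative vanish at zero, so the transform vanishes on $[0,1]$. Moreover, uniformly in $\gamma$,
$$\int s^2\,d|\Delta|\le C,\qquad\int\eta(s^2)\,d\Delta=2\log(1/\gamma)+O(1).$$
For small $b$, complete the positive and negative parts of $(b/C)\Delta$ to probability measures by atoms at zero. This pair shows $\liminf_{b\to0}W(b)/b\ge(\log(1/\gamma)-O(1))/C$, and $\gamma$ is arbitrary.

By concavity, $W$ is therefore positive on $(0,\infty]$, and $W(b)/b$ is strictly decreasing.

ii) *Behavior of $\Lambda$.* By (i), $\Lambda(A)$ is nondecreasing and $\Lambda(A)/A$ is nonincreasing, so both are continuous on $(0,\infty)$. The ratio tends to zero as $A\to\infty$. Taking $m=\delta_0$ shows that it tends to infinity as $A\to0$.

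Let $A<A'$, and write $\kappa=\kappa(m)$ and $\xi=\kappa^2m(\{0\})$. In the supremum defining $\Lambda(A')$, only measures with $\kappa^{-2}W(A'\xi)\ge\Lambda(A')/2$ matter. Since $\kappa>1$, $W\le\beta$ and $W(0+)=0$, their values of $\xi$ lie in a compact subset of $(0,\infty)$. On this set,
$$W(A\xi)/A\ge(1+c)\,W(A'\xi)/A'.$$
Hence $\Lambda(A)/A$ is strictly decreasing, and $A(\varepsilon)$ is well defined.

iii) *Inversion.* In each of (a)–(c), let $n_0$ be the claimed value. Apply Theorem 2.2 or Theorem 2.4 with $n=\lceil(1\pm\delta)n_0\rceil$. The hypotheses on $\varepsilon$ imply Assumption 2.1. For large $d$, the optimal error is below $\varepsilon$ for the upper sign and above $\varepsilon$ for the lower sign. Since the optimal error is nonincreasing in $n$, the corollary follows. ∎

## References

Acharya, J., Issa, I., Shende, N. V., and Wagner, A. B. (2020). Estimating quantum entropy. *IEEE J. Sel. Areas Inf. Theory*, 1(2):454–468.

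Bakshi, A., Singh, A. V., and Tan, X. (2026). Optimal spectrum estimation. arXiv:2609.30171.

Bargmann, V. (1961). On a Hilbert space of analytic functions and an associated integral transform, Part I. *Comm. Pure Appl. Math.*, 14:187–214.

Biane, P. (1997). On the free convolution with a semi-circular distribution. *Indiana Univ. Math. J.*, 46(3):705–718.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.*, 39(2):1012–1041.

Chen, Z., Gao, M., and Wang, Q. (2026). Optimal von Neumann entropy estimation. arXiv:2608.11151.

Deitmar, B. (2025). Estimation of population linear spectral statistics by Marchenko–Pastur inversion. arXiv:2504.03390.

Fanizza, M., O'Donnell, R., and Wadhwa, C. (2026). Spectrum estimation is almost as hard as tomography. arXiv:2607.29680.

Guţă, M. and Butucea, C. (2010). Quantum U-statistics. *J. Math. Phys.*, 51:102202.

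Jiao, J., Venkat, K., Han, Y., and Weissman, T. (2015). Minimax estimation of functionals of discrete distributions. *IEEE Trans. Inf. Theory*, 61(5):2835–2885.

Keyl, M. and Werner, R. F. (2001). Estimating the spectrum of a density operator. *Phys. Rev. A*, 64:052311.

O'Donnell, R. and Wright, J. (2016). Efficient quantum tomography. In *Proc. 48th ACM Symposium on Theory of Computing*, 899–912.

Pelecanos, A., Spilecki, J., Tang, E., and Wright, J. (2026). The Keyl–Werner algorithm is not optimal for spectrum estimation. arXiv:2607.27117.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Vaaler, J. D. (1985). Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.*, 12(2):183–216.

Wang, Q. (2026). A unified complexity framework for quantum property testing. arXiv:2608.02600.

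Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inf. Theory*, 62(6):3702–3720.
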